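\documentclass[a4paper,UKenglish]{lipics-v2016}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cor}{{\bf corr}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\st}{\mathrm{st}}
\newtheorem{observation}{Observation}
\title{Faster Algorithms for Popular Matchings with Lower Quotas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the Hospital Residents problem with lower quotas (HRLQ) on a bipartite graph $G=(\RR\cup\HH,E)$ with strict preferences on both sides. Nasre and Nimbhorkar showed that if $G$ has a feasible matching, then it has one that is popular amongst the feasible matchings, and that a largest such matching can be found in $O(|\RR||E|)$ time. Their algorithm and its successors run the Gale-Shapley algorithm on a number of levels that can be linear in $|\RR|$.

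We give a combinatorial $O(|E|\sqrt{|\RR|})$ time algorithm for this problem. Using minimum cost flows, we then give a deterministic $|E|^{1+o(1)}|\RR|^{1/3}$ time algorithm. The same bounds hold for computing a matching that is popular amongst the maximum cardinality feasible matchings, where the previous bound was $O(|\RR||E|)$ even in the stable marriage setting. With $|\RR|$ replaced by the size of a maximum matching, our results extend to many-to-many instances with lower quotas on both sides, and to instances that have no feasible matching.
\end{abstract}

\section{Introduction}
We study how fast a popular matching can be computed when the participants have lower quotas. The input is a bipartite graph $G=(\RR\cup\HH,E)$ of residents and hospitals, with $m$ edges and no isolated vertex. Each vertex $v$ ranks its neighbours strictly and has integer quotas $0\le q^-(v)\le q^+(v)$. The HRLQ problem is the case in which $q^-(r)=0$ and $q^+(r)=1$ for all $r\in\RR$. We allow arbitrary quotas on both sides.

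\begin{definition}
For $M\subseteq E$, let $M(v)$ be the set of edges of $M$ at $v$. We call $M$ a {\em matching} if $|M(v)|\le q^+(v)$ for all $v$. A matching is {\em feasible} if $|M(v)|\ge q^-(v)$ for all $v$. It is {\em critical} if it minimises the deficiency $\sum_v\max\{0,q^-(v)-|M(v)|\}$ over all matchings.
\end{definition}

Lower quotas can rule out every stable matching. Nasre and Nimbhorkar~\cite{NN17} showed that {\em popularity} does not have this defect: if an HRLQ instance has a feasible matching, then it has one that loses no election against another feasible matching. They compute a largest such matching in $O(m|\RR|)$ time, and a matching that is popular amongst the maximum cardinality feasible matchings in $O(m|\RR|^2)$ time. In their algorithms, a vertex that lacks partners repeats its proposals at a higher level, and each level may cost a pass over all the edges. We show that most of these passes can be avoided.

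\medskip
\noindent{\bf Our contribution: }
Let $\mu$ be the maximum size of a matching in $G$, and let $L=\sum_v q^-(v)$. If $G$ has a feasible matching, then $L\le2\mu$. In an HRLQ instance, $\mu\le|\RR|$.

\begin{theorem}\label{thm:main}
If $G$ has a feasible matching, then a maximum cardinality matching that is popular amongst the feasible matchings can be computed deterministically
\begin{enumerate}
\item in $O(m(1+\sqrt L))$ time by a combinatorial algorithm, and
\item in $m^{1+o(1)}\mu^{1/3}$ time.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:max}
Each of the following can be computed deterministically in $O(m\sqrt\mu)$ time by a combinatorial algorithm, and also in $m^{1+o(1)}\mu^{1/3}$ time:
\begin{enumerate}
\item a matching that is popular amongst the maximum cardinality feasible matchings, provided that a feasible matching exists;
\item a maximum cardinality matching that is popular amongst the critical matchings.
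\end{enumerate}
\end{theorem}

Thus both problems of~\cite{NN17} can be solved in $m^{1+o(1)}|\RR|^{1/3}$ time, and all the problems above in $m^{4/3+o(1)}$ time. The combinatorial bound equals the Hopcroft-Karp bound for finding a maximum matching without any preferences. The best one could hope for is almost-linear time. We do not reach it, and whether the factor $\mu^{1/3}$ can be removed remains open.

\medskip
\noindent{\bf Overview of the algorithm: }
We give each vertex a counter, and the counters determine an orientation of the edges. If every vertex receives a prescribed number of edges, the orientation yields the desired matching. We set the counters in three stages.
\begin{enumerate}
\item Estimate the level of each vertex.
\item Run a proposal algorithm on the levels within distance $W$ of the estimates. This takes $O(Wm)$ time and leaves some imbalance.
\item Remove the imbalance one unit at a time. A unit may have to travel through many levels, but the process is periodic and one shortest path computation lets us skip them.
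\end{enumerate}
The estimate zero leaves imbalance $O(L/W)$, which gives the first bound. For the second bound we refine the estimates in $T$ rounds of flow computations. The imbalance left is then $O(\mu\log m/(TW))$, and we take $T$ and $W$ to be about $\mu^{1/3}$.

\medskip
\noindent{\bf Organization of the paper: }
Section~\ref{sec:pop} defines popularity, and Section~\ref{sec:red} gives the reduction to an orientation problem. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:comb} and~\ref{sec:fast}. Theorem~\ref{thm:max} is proved in Section~\ref{sec:max}.

\medskip
\noindent{\bf Related work: }
Popularity is due to G\"ardenfors~\cite{G75}. Kavitha~\cite{Kav14}, building on an idea of Kir\'aly~\cite{Kir11}, introduced the multi-level version of the Gale-Shapley algorithm~\cite{GS62}. It finds a popular maximum matching in a marriage instance on $n$ vertices in $O(mn)$ time; see also~\cite{Kav20}. Capacities were treated in~\cite{NR16,BK19}. Lower quotas on both sides were treated by Kavitha~\cite{Kav21} in the one-to-one setting, and by Nasre, Nimbhorkar, Ranjan and Sarkar~\cite{NNRS} in the many-to-many setting, with an algorithm that uses $L+2$ levels. Cs\'aji, Kir\'aly, Takazawa and Yokoi~\cite{CKTY} give polynomial time algorithms for weights and matroid constraints. The existence of the matchings in our theorems is known from these works; what is new is the running time. We know of no earlier improvement on the $O(mn)$ bound.

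We use several known ideas. Our proof of popularity is a dual certificate in the style of~\cite{BK19,Kav20,NNRS}. The counters behave like rotor-routers, for which pushing cycles is a standard operation~\cite{HLMPPW,ACD}. Lemma~\ref{lem:greatest} is a periodic form of the rotation poset of Irving and Leather~\cite{IL86}, computed as by Gusfield~\cite{Gus87}. Finishing an approximate solution by single augmentations goes back to~\cite{HK73,GT89}, and was combined with continuous methods in~\cite{Mad13}. Friedrich and Levine~\cite{FL13} start rotor-router simulations from an estimate. The iteration in Section~\ref{sec:fast} is a form of Peaceman-Rachford splitting~\cite{LM79}, analysed by averaging as in~\cite{Nem04}, and it uses threshold rounding as in~\cite{TS98}.

\section{Notion of Popularity}\label{sec:pop}
Let $M$ and $N$ be matchings. A vertex $v$ compares them as follows. It pads the smaller of the sets $M(v)\setminus N(v)$ and $N(v)\setminus M(v)$ with copies of $\bot$, which it ranks below all its edges, until the two sets have the same size. It then chooses a bijection $\cor_v$ between them. In each resulting pair it votes $+1$ if it prefers the member from $N$, and $-1$ otherwise. Let $\Delta(N,M)$ be the sum of all these votes over all vertices.

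\begin{definition}
A member $M$ of a family $\mathcal F$ of matchings is {\em popular amongst} $\mathcal F$ if $\Delta(N,M)\le0$ for every $N\in\mathcal F$ and every choice of the bijections $\cor_v$.
\end{definition}

This is the definition used in~\cite{NNRS}. Our output beats every larger feasible matching under every choice of bijections. Hence it is also a maximum cardinality popular matching when the bijections are fixed in advance, as in~\cite{NN17}.

We may cap both quotas of a vertex at its degree, and delete vertices that have upper quota zero or become isolated. This affects neither the votes nor the set of critical matchings. So we assume that $1\le q^+(v)\le\deg(v)$ for all $v$, and that $m\ge2$. Until Section~\ref{sec:max} we also assume that $G$ has a feasible matching.

\section{Reduction to a rotor problem}\label{sec:red}
A {\em rotor instance} $\Gamma$ is a loopless multigraph on a vertex set $V\cup\{z\}$ with the following data. Each $v\in V$ has an ordered {\em list} of its $d_v\ge1$ edges and an integer {\em target} $b_v$. Each edge has one {\em favoured} end.

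An {\em orientation} assigns each edge to one of its ends, which {\em holds} it. We write $x_v(e)=1$ if $v$ holds $e$, and $x_v(e)=0$ otherwise. The {\em load} of a vertex is the number of edges it holds. The {\em excess} $\ex_v$ of $v\in V$ is its load minus $b_v$, and the {\em imbalance} is $k=\sum_{v\in V}|\ex_v|$. The orientation is {\em balanced} if $k=0$. There is no condition on $z$.

A {\em staircase} is an integer vector with $p_1\ge\dots\ge p_d\ge p_1-1$. For each integer $t$ there is exactly one staircase $\st_d(t)$ of length $d$ with sum $t$. As $t$ increases, the coordinates are raised by one in the cyclic order $1,\dots,d$. In particular, the entries of the difference of two staircases differ from each other by at most one.

\begin{definition}
A {\em state} is a vector $t\in\ZZ^V$. It gives $v\in V$ the {\em heights} $p_v=\st_{d_v}(t_v)$ on the edges of its list, and the {\em level} $\lambda_v=t_v/d_v$. All heights of $z$, and its level, are zero. In the orientation of the state, each edge is held by the end at which it has the smaller height, and by the favoured end in case of a tie.
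\end{definition}

The following facts are immediate, since each height of $v$ is $\lfloor\lambda_v\rfloor$ or $\lceil\lambda_v\rceil$.

\begin{observation}\label{obs:raise}
Raising $t_v$ by one either leaves the orientation unchanged, or passes one edge from $v$ to its other end $w$. We say that $v$ is {\em idle}, or that $v$ {\em points to} $w$, respectively.
\end{observation}

\begin{observation}\label{obs:level}
If $u$ holds an edge $uv$ in a state, then $\lambda_u<\lambda_v+2$.
\end{observation}

\begin{observation}\label{obs:reflect}
Define the {\em reflection} of $\Gamma$ by reversing all lists, swapping the favoured end of every edge, and replacing $b_v$ by $d_v-b_v$. Compared with the state $t$ of $\Gamma$, the state $-t$ of the reflection has the opposite orientation, and its heights, levels and excesses are negated.
\end{observation}

We now construct a rotor instance $\Gamma(G)$ with $V=\RR\cup\HH$.

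\medskip
\noindent{\bf\underline{The edges:}} Each edge of $E$ is a {\em real} edge, and it favours its hospital. Each $v\in V$ is also joined to $z$ by $q^+(v)-q^-(v)$ {\em dummy} edges, which favour $z$. There are at most $3m$ edges in all.

\medskip
\noindent{\bf\underline{The lists:}} A hospital lists its dummy edges first, and then its real edges from least to most preferred. A resident lists its real edges from most to least preferred, and then its dummy edges.

\medskip
\noindent{\bf\underline{The targets:}} We set $b_h=q^+(h)$ for $h\in\HH$ and $b_r=d_r-q^+(r)$ for $r\in\RR$.

\subsection{Properties of a balanced state}
Call an edge at a hospital {\em selected} if the hospital holds it, and an edge at a resident {\em selected} if the resident does not hold it. The two conditions agree on real edges. Let $X$ be the set of selected real edges. A hospital $h$ has $q^+(h)+\ex_h$ selected edges, and a resident $r$ has $q^+(r)-\ex_r$.

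Hence $X$ is a feasible matching whenever the orientation is balanced. Conversely, a feasible matching $N$ extends to a balanced orientation by selecting any $q^+(v)-|N(v)|$ dummy edges at each $v$. In an arbitrary orientation, deleting at most $k$ edges from $X$ leaves a matching, so
\begin{equation}\label{eq:X}
|X|\le\mu+k.
\end{equation}

\begin{lemma}\label{lem:popular}
Let $M$ be the set of selected real edges in a balanced state of $\Gamma(G)$. For every feasible matching $N$ and every choice of bijections,
\[\Delta(N,M)\le-2\max\{0,|N|-|M|\}.\]
Hence $M$ is a maximum cardinality matching that is popular amongst the feasible matchings.
\end{lemma}
\begin{proof}
Define prices $\pi_h=p_h$ for hospitals and $\pi_r=-p_r$ for residents. The prices at a vertex differ by at most one, and a less preferred edge never has a smaller price; here dummy edges count as least preferred. A real edge $e=(r,h)$ is selected if and only if $\pi_r(e)+\pi_h(e)\le0$. A dummy edge is selected if and only if its price is at most $0$ at a resident, or at most $-1$ at a hospital.

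Let $\tilde M$ be the set of all selected edges. Extend $N$ by dummy edges to a set $\tilde N$ with $q^+(v)$ edges at each $v$, so that at each vertex the dummy edges of one of $\tilde M,\tilde N$ contain those of the other. The dummy edges of $\tilde M\oplus\tilde N$ then play the role of the copies of $\bot$.

Suppose that $v$ pairs $e\in\tilde M\setminus\tilde N$ with $f\in\tilde N\setminus\tilde M$. Its vote is at most $2\pi_v(e)+(1-2\pi_v(f))$, because this quantity is always at least $-1$, and is at least $1$ if $v$ prefers $f$. Charge $2\pi_v(e)$ to $e$ and $1-2\pi_v(f)$ to $f$. The total charge on an edge is at most the following.
\[
\begin{array}{l|ccc}
&\text{real}&\text{dummy at a resident}&\text{dummy at a hospital}\\\hline
\text{in }\tilde M\setminus\tilde N&0&0&-2\\
\text{in }\tilde N\setminus\tilde M&0&-1&1
\end{array}
\]
Let $\alpha_\RR,\alpha_\HH$ count the dummy edges of $\tilde M\setminus\tilde N$ at residents and at hospitals. Let $\beta_\RR,\beta_\HH$ count those of $\tilde N\setminus\tilde M$. With $\delta=|N|-|M|$ we have $\alpha_\RR-\beta_\RR=\alpha_\HH-\beta_\HH=\delta$. Therefore
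\[\Delta(N,M)\le-\beta_\RR-2\alpha_\HH+\beta_\HH=-\beta_\RR-\alpha_\HH-\delta.\]
If $\delta\le0$, this is at most $0$ since $\beta_\RR\ge-\delta$. If $\delta>0$, it is at most $-2\delta$ since $\alpha_\HH\ge\delta$.
\end{proof}

\section{Maximum cardinality popular matching}\label{sec:comb}
By Lemma~\ref{lem:popular}, it suffices to find a balanced state of $\Gamma(G)$. All states in this section belong to this instance.

\subsection{Proposals within a window}
\begin{lemma}\label{lem:window}
Given $c\in\ZZ^V$ and an integer $W\ge1$, we can compute in $O(Wm)$ time a state such that, for all $v\in V$, we have $|\lambda_v-c_v|\le W$, and
\[\lambda_v=c_v+W\ \text{ if }\ex_v>0,\qquad\lambda_v=c_v-W\ \text{ if }\ex_v<0.\]
\end{lemma}
\begin{proof}
Start with $\lambda_v=c_v-W$ for all $v$. While some $v$ has $\ex_v>0$ and $\lambda_v<c_v+W$, raise $t_v$ by one. Each of the at most $2W\sum_vd_v$ steps takes constant time. By Observation~\ref{obs:raise}, a vertex that has been raised never has negative excess afterwards.
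\end{proof}

\subsection{Removing the imbalance}
The next lemma is the step that skips levels.

\begin{lemma}\label{lem:greatest}
Let $t\le\hat t$ be states. Among the states $\tau$ with $t\le\tau\le\hat t$ that have the same loads as $t$, there is a coordinatewise greatest one. It can be computed in $O(m+\max_v(\hat t_v-t_v)/d_v)$ time.
\end{lemma}
\begin{proof}
Give $z$ an arbitrary list and a counter of its own, with $t_z=\hat t_z=0$; if $z$ is isolated, ignore it. Let $\SSS$ be the set of all such extended states that have the same loads as $t$. Write $x(\tau)$ for the orientation of $\tau$, and $d$ for the vector of degrees. Adding $d$ to a state raises all heights by one, so it preserves the orientation.

\smallskip
\noindent{\em Step 1: $\SSS$ is a lattice.} Let $\sigma,\tau\in\SSS$, and let $\vee$ and $\wedge$ denote coordinatewise maximum and minimum. If $\sigma_v\ge\tau_v$, then $v$ can only gain edges when we pass from $\sigma$ to $\sigma\vee\tau$. The same holds with $\sigma$ and $\tau$ exchanged, so no load in $\sigma\vee\tau$ is smaller than in $t$. Since the total load is fixed, $\sigma\vee\tau\in\SSS$. Moreover, a vertex with $\sigma_v\ge\tau_v$ holds the same edges in $\sigma\vee\tau$ as in $\sigma$. Symmetrically, $\sigma\wedge\tau\in\SSS$, and such a vertex holds the same edges in $\sigma\wedge\tau$ as in $\tau$. Thus
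\begin{equation}\label{eq:modular}
x(\sigma\vee\tau)+x(\sigma\wedge\tau)=x(\sigma)+x(\tau).
\end{equation}

\noindent{\em Step 2: one period.} A {\em move} raises by one either the counter of an idle vertex, or the counters of all vertices on a cycle of pointers. Each vertex on such a cycle raises an edge that it holds, so no edge is raised at both ends. Hence a move preserves the loads, and no non-empty proper part of a move does.

We find a sequence of moves $t=t^0<t^1<\dots<t^J=t+d$. In a state $\sigma\in\SSS$ between $t$ and $t+d$, call $v$ {\em finished} if $\sigma_v=t_v+d_v$. An unfinished vertex $v$ cannot point to a finished vertex $w$. Otherwise, raising $v$ and then all other counters up to $t+d$ would increase the load of $w$, although $t+d\in\SSS$.

So we follow pointers from an unfinished vertex, keeping the path on a stack, until we reach an idle vertex or close a cycle. We perform this move, pop its vertices, and continue from the top of the stack, or from any unfinished vertex if the stack is empty. Pointers between the remaining vertices on the stack are unaffected. Each popped vertex is raised, so the total time is $O(m)$.

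\smallskip
\noindent{\em Step 3: every state is a combination of these moves.} Extend the sequence by $t^{j+J}=t^j+d$. Let $\tau\in\SSS$ with $\tau\ge t$. For each $j\ge1$, the state $(\tau\wedge t^j)\vee t^{j-1}$ belongs to $\SSS$ and lies between $t^{j-1}$ and $t^j$, so it equals one of them. Thus $\tau$ includes either all or none of the raises of move $j$. For $1\le j\le J$, let $n_j$ be the number of the moves $j,j+J,j+2J,\dots$ that $\tau$ includes. Each height $p_v(e)$ of $t$ is raised by exactly one move $j(v,e)\le J$. The heights of $\tau$ are therefore
\begin{equation}\label{eq:heights}
p_v(e)+n_{j(v,e)}.
\end{equation}
Apply (\ref{eq:modular}) to $\tau\wedge t^j$ and $t^{j-1}$. It shows that $x(\tau\wedge t^j)-x(\tau\wedge t^{j-1})$ equals $x(t^j)-x(t^{j-1})$ if $\tau$ includes move $j$, and is zero otherwise. Summing over all $j\ge1$ gives
\begin{equation}\label{eq:sum}
x(\tau)-x(t)=\sum_{j=1}^Jn_j\bigl(x(t^j)-x(t^{j-1})\bigr).
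\end{equation}

\noindent{\em Step 4: difference constraints.} Consider the following conditions on non-negative integers $n_1,\dots,n_J$. In (ii) and (iii), $e=uv$ is an edge that $u$ holds in $t$.
\begin{enumerate}
\item[(i)] At each vertex, the heights (\ref{eq:heights}) form a staircase and are at most the heights of $\hat t$.
\item[(ii)] If $u$ holds $e$ in all of $t^0,\dots,t^J$, then $u$ holds $e$ under the heights (\ref{eq:heights}).
\item[(iii)] Otherwise, $0\le n_{j(u,e)}-n_{j(v,e)}\le1$.
\end{enumerate}
In case (iii), move $j(u,e)$ passes $e$ to $v$ and the later move $j(v,e)$ passes it back. So by (\ref{eq:sum}), every $\tau\in\SSS$ between $t$ and $\hat t$ satisfies the conditions.

Conversely, a solution defines a state $\tau$ between $t$ and $\hat t$ by (i). In case (iii), the edge is held by $u$ when the difference is $0$ and by $v$ when it is $1$. Together with (ii), this gives (\ref{eq:sum}). Since every move preserves the loads, $\tau\in\SSS$.

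The conditions are $O(m)$ inequalities of the forms $n_i\le n_j+a$ and $n_i\le a$. Every constant $a$ is a non-negative integer, because zero is a solution. The greatest solution is therefore the vector of distances from a source in a graph with non-negative lengths. By (i), all distances are at most $1+\max_v(\hat t_v-t_v)/d_v$. Dijkstra's algorithm with buckets computes them in the stated time.
\end{proof}

\begin{lemma}\label{lem:augment}
Given a state with imbalance $k$ and an integer $B\ge\max_v|\lambda_v|$, we can compute a balanced state in $O((k+1)(m+B))$ time.
\end{lemma}
\begin{proof}
Call $z$ and the vertices of negative excess {\em sinks}. We first remove all positive excess. While doing so we never raise a sink, never create a sink, and keep all levels at most $\Lambda=B+2|V|$.

We claim that a vertex $w$ of positive excess has level less than $\Lambda$. Let $U$ be the set of vertices reachable from $w$ by repeatedly going from the holder of an edge to its other end. The total load of $U$ is the number of edges inside $U$. If $z\notin U$, this number is at most $\sum_{v\in U}b_v$, because a balanced orientation exists. So $U$ contains a sink. Sinks have level at most $B$, and the claim follows from Observation~\ref{obs:level}.

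Let $v_0$ have positive excess. Apply Lemma~\ref{lem:greatest} with $\hat t_v=t_v$ for the sinks and $\hat t_v=\Lambda d_v$ for all other vertices. The resulting state is greatest, so among the vertices with $t_v<\hat t_v$ none is idle and there is no cycle of pointers. Following pointers from $v_0$, we therefore reach a first vertex $w$ that is a sink or has level $\Lambda$. Raise each vertex of this path other than $w$ once. This moves one unit of load from $v_0$ to $w$. If $w$ were not a sink, it would now have positive excess and level $\Lambda$, contrary to the claim. So the imbalance has decreased, and the step took $O(m+B)$ time.

When no positive excess remains, we run the same procedure in the reflection, with $\Lambda$ in place of $B$. The procedure uses only that the instance has $O(m)$ edges and a balanced orientation. It removes the negative excess and creates no positive excess.
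\end{proof}

\subsection{The imbalance left by the proposals}
Let $\psi(\lambda)=\max\{0,\lambda-3\}+\min\{0,\lambda+3\}$.

\begin{lemma}\label{lem:L}
Every state satisfies $\sum_{v\in V}\ex_v\,\psi(\lambda_v)\le4L+2k$.
\end{lemma}
\begin{proof}
Let $N$ be an inclusion-minimal feasible matching. Each of its edges has an end that is exactly at its lower quota, so $|N|\le L$. Extend $N$ to a balanced orientation. Then
\[\sum_{v\in V}\ex_v\,\psi(\lambda_v)=\sum\bigl(\psi(\lambda_u)-\psi(\lambda_v)\bigr),\]
where the sum on the right is over the edges $uv$ held by $u$ in the state and by $v$ in the balanced orientation. By Observation~\ref{obs:level}, each term is at most $2$, and the term of a dummy edge is at most $0$. Every other term belongs to an edge of $N$ or of $X$.

Suppose that $(r,h)\in X$ has a positive term. Then $\lambda_h>3$ or $\lambda_r<-3$. In the first case $\lambda_r>1$, so all dummy edges at $r$ are selected. In the second case $\lambda_h<-1$, so all dummy edges at $h$ are selected. A vertex $v$ whose dummy edges are all selected has $|X(v)|\le q^-(v)+|\ex_v|$. Hence at most $L+k$ edges of $X$ have a positive term, and the sum is at most $2(2L+k)$.
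\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Apply Lemma~\ref{lem:window} with $c=0$ and $W=6+\lceil\sqrt L\,\rceil$. Lemma~\ref{lem:L} gives $(W-3)k\le4L+2k$, so $k\le4\sqrt L$. Lemma~\ref{lem:augment} then yields a balanced state, and Lemma~\ref{lem:popular} yields the matching. The total time is $O(m(1+\sqrt L))$.
\end{proof}

\section{A faster algorithm using minimum cost flows}\label{sec:fast}
We now look for a better centre $c$ for the window. We use the following result, which derandomises the algorithm of Chen et al.~\cite{CKLPPS}.

\begin{theorem}[van den Brand et al.~\cite{BCKLPPSS}]\label{thm:flow}
In a network with $m$ arcs and polynomially bounded integer demands, capacities and costs, an integral minimum cost flow can be computed deterministically in $m^{1+o(1)}$ time.
\end{theorem}

\subsection{Estimating the levels}
In this subsection, $\Gamma$ is any rotor instance that has $K$ edges and a balanced orientation. A {\em fractional orientation} $y$ splits each edge $e=uv$ into non-negative shares with $y_u(e)+y_v(e)=1$. It is balanced if the shares of each $v\in V$ add up to $b_v$. Write $[a]=\min\{1,\max\{0,a\}\}$. Note that in a state, an edge $e=uv$ that favours $u$ has
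\[x_u(e)=[p_v(e)-p_u(e)+1].\]
A {\em profile} $f$ assigns to each $v\in V$ a vector $f_v$ indexed by its list, whose entries are multiples of $1/K$ and differ by at most one. We put $f_z=0$.

\begin{lemma}\label{lem:shift}
Given a profile $f$, we can compute in $K^{1+o(1)}$ time a profile $s$ with entries of size $O(K)$, and a balanced fractional orientation $y$ whose shares are multiples of $1/K$, with the following properties. Each $s_v-f_v$ is a constant vector, and each edge $e=uv$ that favours $u$ satisfies
\begin{equation}\label{eq:clamp}
y_u(e)=[s_v(e)-s_u(e)+1-\varepsilon_e]\qquad\text{for some }\varepsilon_e\in\{0,1/K\}.
\end{equation}
\end{lemma}
\begin{proof}
Subtracting constants, we may assume that the entries of $f$ lie in $[0,1]$. For an edge $e=uv$ that favours $u$, let $\gamma_e=K(f_v(e)-f_u(e)+1)$, and regard $\xi_e=Ky_u(e)$ as a flow on an arc from $v$ to $u$ of capacity $K$. Being balanced is then a system of flow conservation constraints. Over its integral solutions we minimise
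\[\Phi(\xi)=\sum_e\bigl(\xi_e(\xi_e+1)/2-\gamma_e\xi_e\bigr).\]

We use iterative refinement (compare~\cite{AKPS}), starting from any integral solution given by Theorem~\ref{thm:flow}. With $\alpha_e=\xi_e+\frac12-\gamma_e$, we have $\Phi(\xi+\zeta)-\Phi(\xi)=\sum_e(\alpha_e\zeta_e+\zeta_e^2/2)$. Let $\chi$ be the piecewise linear interpolation of $a^2$ at the points $0,\pm1,\pm2,\pm4,\dots$. Then $\chi(a)\ge a^2$ everywhere, $\chi(\pm\frac12)=\frac12$, and $\chi(a)\le\frac98a^2$ for $|a|\ge1$. Hence $\chi(a/2)\le a^2/2$ for all integers $a$.

Minimise $\sum_e(\alpha_e\zeta_e+\chi(\zeta_e)/2)$ over the circulations $\zeta$ with $0\le\xi+\zeta\le K$. This is a minimum cost flow problem with $O(\log K)$ arcs per edge, integer capacities and half-integer costs, so Theorem~\ref{thm:flow} gives an integral optimum $\zeta$. Let $\xi^*$ be an integral minimiser of $\Phi$. Comparing $\zeta$ with the circulation $(\xi^*-\xi)/2$ gives
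\[\Phi(\xi+\zeta)-\Phi(\xi)\le\tfrac12\bigl(\Phi(\xi^*)-\Phi(\xi)\bigr).\]
Since $\Phi$ is integral and of size $O(K^3)$, we reach a minimiser $\xi$ after $O(\log K)$ such steps.

Form the residual graph of $\xi$. It has an arc $v\to u$ of length $\xi_e+1-\gamma_e$ if $\xi_e<K$, and an arc $u\to v$ of length $\gamma_e-\xi_e$ if $\xi_e>0$. By optimality it has no negative cycle. Add a source with an arc of length zero to every vertex, and let $\mathrm{dist}$ denote distance from the source. One more flow computation finds these distances: a cheapest way to send one unit to every vertex uses only arcs of shortest paths, so a search along its support suffices.

Put $s_v=f_v+(\mathrm{dist}(z)-\mathrm{dist}(v))/K$. Its entries have size $O(K)$. The integer
\[g_e=K(s_v(e)-s_u(e)+1)=\gamma_e+\mathrm{dist}(u)-\mathrm{dist}(v)\]
satisfies $g_e\le\xi_e+1$ if $\xi_e<K$, and $g_e\ge\xi_e$ if $\xi_e>0$. So $\xi_e$ is the truncation of $g_e$ or of $g_e-1$ to $[0,K]$, which is (\ref{eq:clamp}).
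\end{proof}

For a vector $a$, let $\bar a$ be the mean of its entries and let $a^\circ$ be the result of subtracting $\bar a$ from each entry. Norms are Euclidean. The {\em spread} of a state $t$ is
\[D(t)=\sum_{v\in V}\|p_v^\circ\|^2.\]

\begin{lemma}\label{lem:estimate}
For any integer $1\le T\le K$, we can compute in $TK^{1+o(1)}$ time numbers $c_v$, $v\in V$, of size $O(K)$ with the following properties.
\begin{enumerate}
\item Every state $t$ satisfies $\displaystyle\sum_{v\in V}\ex_v(\lambda_v-c_v)\le\frac{D(t)}{2T}+\frac k2+1$.
\item Let $u,w\in V$. If in every balanced fractional orientation $u$ has a positive share of some edge joining it to $w$, then $c_u\le c_w+3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f^0=0$. In round $i=1,\dots,T$, apply Lemma~\ref{lem:shift} to $f^{i-1}$ to obtain $s$ and $y$, and put $a=s+y$. For $v\in V$ and $\theta$ uniform in $[0,1)$, define the random integer vectors
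\[A_v=\bigl(\lfloor a_v(e)+\theta\rfloor\bigr)_e,\qquad P_v=\st_{d_v}\Bigl(\sum_eA_v(e)-b_v\Bigr).\]
Set $f^i_v=\mathbb E[P_v]$. We have $\mathbb E[A_v]=a_v$, and $y$ is balanced, so $f^i_v$ and $s_v$ have the same mean. Call it $c^i_v$. The output is $c_v=\frac1T\sum_ic^i_v$.

As $\theta$ runs from $0$ to $1$, each coordinate of $A_v$ increases by one exactly once, at a multiple of $1/K$. Hence each coordinate of $P_v$ also increases by one exactly once, and the two multisets of times are the same. This has two consequences. First, $f^i$ is a profile and can be computed by sorting these times, which gives the time bound. Second, the coordinates of $A_v$ and those of $P_v$ have the same total variance.

\smallskip
\noindent{\em Proof of 1:} Fix a state $t$ with heights $p$ and orientation $x$, and fix a round $i$.

Consider an edge $e=uv$ that favours $u$. Put $\eta=y_u(e)-x_u(e)$ and $\delta=(s_v(e)-s_u(e))-(p_v(e)-p_u(e))$. The function $[\,\cdot\,]$ is non-decreasing and $1$-Lipschitz, so (\ref{eq:clamp}) gives $\eta(\eta-\delta+\varepsilon_e)\le0$. Therefore
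\[\sum_{w\in\{u,v\}}\Bigl((a_w(e)-p_w(e)-x_w(e))^2-(s_w(e)-p_w(e))^2\Bigr)=2\eta(\eta-\delta)\le\frac2K.\]
Sum this over all edges. The terms at $z$ are non-negative because $s_z=p_z=0$, so we may drop them:
\begin{equation}\label{eq:edge}
\sum_{v\in V}\|a_v-p_v-x_v\|^2\le\sum_{v\in V}\|s_v-p_v\|^2+2.
\end{equation}

Now consider a vertex $v\in V$ and a value of $\theta$. Put $\alpha=A_v-p_v-x_v$ and $\omega=P_v-p_v$. These are integer vectors with $\sum_e\omega(e)-\sum_e\alpha(e)=\ex_v$. Since $\omega$ is a difference of staircases, its entries lie in $\{\kappa,\kappa+1\}$, where $\kappa=\lfloor\bar\omega\rfloor$. The polynomial $(j-\kappa)(j-\kappa-1)$ vanishes at these entries and is non-negative at all integers $j$. Summing it over the entries of $\omega$ and of $\alpha$ gives
\[\|\omega\|^2-\|\alpha\|^2\le(2\kappa+1)\,\ex_v\le2\bar\omega\,\ex_v+|\ex_v|.\]
Take expectations. The variances cancel and $\mathbb E[\bar\omega]=c^i_v-\lambda_v$, so
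\begin{equation}\label{eq:vertex}
\|f^i_v-p_v\|^2\le\|a_v-p_v-x_v\|^2-2\,\ex_v(\lambda_v-c^i_v)+|\ex_v|.
\end{equation}

Let $D_i=\sum_{v\in V}\|(f^i_v-p_v)^\circ\|^2$. The vectors $f^i_v$ and $s_v$ have the same mean, and $s_v^\circ=(f^{i-1}_v)^\circ$. Thus $\sum_v(\|s_v-p_v\|^2-\|f^i_v-p_v\|^2)=D_{i-1}-D_i$. Combining (\ref{eq:edge}) and (\ref{eq:vertex}),
\[2\sum_{v\in V}\ex_v(\lambda_v-c^i_v)\le D_{i-1}-D_i+k+2.\]
The claim follows by averaging over $i$, since $D_0=D(t)$ and $D_T\ge0$.

\smallskip
\noindent{\em Proof of 2:} In each round, some edge $e$ joining $u$ to $w$ has $y_u(e)>0$. Whichever end is favoured, (\ref{eq:clamp}) implies $s_u(e)\le s_w(e)+1$. As $s$ is a profile, $c^i_u\le c^i_w+3$. Now average over $i$.
\end{proof}

A state of $\Gamma(G)$ has spread $O(m)$, which already leads to an $m^{4/3+o(1)}$ time algorithm. To replace $m^{1/3}$ by $\mu^{1/3}$, we run the iteration on a larger instance in which the relevant states have smaller spread.

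\subsection{Reducing the spread}
We build a rotor instance $\Gamma'$ from $\Gamma(G)$ by replacing each vertex of $V$ with a set of {\em nodes}. We describe this for a hospital $h$. In the reflection of $\Gamma(G)$, a resident $r$ looks like a hospital: its list starts with its dummy edges, its target is $q^+(r)$, and it holds exactly its selected edges. So for a resident we reflect, apply the same construction, and reflect back. Put $q_1=q^-(h)$ and $q_2=q^+(h)-q^-(h)$.

\medskip
\noindent{\bf\underline{The nodes:}} For each real edge $e$ at $h$ there is a {\em leaf} $w_e$, which replaces $h$ as an end of $e$. For each $i\in\{1,2\}$ with $q_i>0$ there is an ordered tree $\TT_i$ of depth $O(\log m)$, whose leaves are the nodes $w_e$ in the order of the list of $h$. Its root $\rho_i$ is not a leaf, and every node has at most two children. The two trees share only their leaves. The root $\rho_2$ replaces $h$ as an end of the dummy edges.

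\medskip
\noindent{\bf\underline{The edges:}} Let $u$ be a non-root node of $\TT_i$ whose subtree has $g_u$ leaves. It is joined to its parent in $\TT_i$ by a {\em bundle} of $\min\{g_u,q_i\}+1$ parallel edges. These are numbered $1,2,\dots$ and favour $u$.

\medskip
\noindent{\bf\underline{The lists:}} A node first lists the bundle to its parent, in increasing order. A leaf with two parents lists the bundle of $\TT_1$ before that of $\TT_2$. The root $\rho_2$ begins instead with the dummy edges, in their original order. Next, a leaf lists its real edge, and any other node lists the bundles of its children from left to right, each in decreasing order.

\medskip
\noindent{\bf\underline{The targets:}} The target of $\rho_i$ is $q_i$. The target of any other node is the number of edges joining it to its parents.

\medskip
The instance $\Gamma'$ has $O(m\log m)$ edges.

\begin{observation}\label{obs:share}
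In every balanced fractional orientation of $\Gamma'$, each non-root node $u$ of a hospital's tree $\TT_i$ has a positive share of its bundle in $\TT_i$.
\end{observation}
Indeed, let $j_u$ be the parent's total share of this bundle. We have $j_u\le1$ at a leaf, and $j_u$ is the sum of the values of the children at any other non-root node. The values of the children of $\rho_i$ add up to at most $q_i$. So $j_u\le\min\{g_u,q_i\}$, which is less than the size of the bundle.

\begin{lemma}\label{lem:simulate}
For every state $t$ of $\Gamma(G)$ with imbalance $k$, there is a state $t'$ of $\Gamma'$ with imbalance $k$ and spread $O((\mu+k)\log m)$. Moreover, for each hospital $h$:
\begin{enumerate}
\item the nodes of $h$ have level $\lambda_h\pm O(1)$;
\item the excesses of these nodes add up to $\ex_h$ and none has the opposite sign;
\item among these nodes, only leaves can have positive excess and only roots can have negative excess.
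\end{enumerate}
The same holds for each resident in the reflection.
\end{lemma}
\begin{proof}
The heights of all real edges stay as in $t$, so we may treat each vertex separately. Consider a hospital $h$ with heights $p=p_h$. Let $\nu\le q_2$ be the number of its dummy edges that are not selected. Then
\begin{equation}\label{eq:count}
|X(h)|=q_1+\nu+\ex_h.
\end{equation}
Order $X(h)$ by the time at which these edges would next be raised if $t_h$ increased. Let $X_2$ consist of the first $\nu$ edges and $X_1$ of the next $q_1$, taking fewer if the edges run out.

Let $p^1$ be the heights of $h$ after $t_h$ has been increased just enough to raise every edge of $X_2$. Let $p^2=p$ if $\nu>0$. If $\nu=0$, let $p^2$ be constant and equal to the largest value of $p$ on a real edge; this raises no dummy edge, so all of them remain selected. On the real edges we have
\begin{equation}\label{eq:pi}
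p^1,p^2\ge p,\qquad p^1=p\text{ on }X_1,\qquad p^2=p\text{ on }X_2,\qquad p^1=p+1\text{ on }X_2.
\end{equation}

\noindent{\em The heights.} For a node $u$ of $\TT_i$, let $j_u\le\min\{g_u,q_i\}$ be the number of edges of $X_i$ at the leaves of its subtree. Call $u$ {\em mixed} in $\TT_i$ if $p^i$ is not constant on the real edges at these leaves. Otherwise let $\beta_u$ be the constant value. If mixed nodes exist, they form a path starting at the root, and $p^i$ takes two values $\beta+1$ and $\beta$. Assign heights as follows.
\begin{itemize}
\item If a non-root node $u$ is mixed, it has height $\beta+1$ on its whole bundle. Its parent has height $\beta$ on edges $1,\dots,j_u$ of this bundle and $\beta+1$ on the others.
\item If a non-root node $u$ is not mixed, its parent has height $\beta_u$ on the whole bundle. Unless $u$ is a leaf, it has height $\beta_u+1$ on edges $1,\dots,j_u$ and $\beta_u$ on the others.
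\item If $e\in X_i$, the leaf $w_e$ has height $p(e)+1$ on its list up to and including edge $1$ of its bundle in $\TT_i$, and $p(e)$ on the rest. If $e\notin X_1\cup X_2$, all its heights are $p(e)$.
\item The root $\rho_2$ has the heights $p^2$ on the dummy edges.
\end{itemize}
By the order of the lists, the heights at every node form a staircase. So they define a state, and property 1 holds.

\smallskip
\noindent{\em The excesses.} In each bundle, the parent holds exactly the edges $1,\dots,j_u$. For a leaf this follows from (\ref{eq:pi}), and for other nodes it is immediate. Hence $w_e$ has excess $1$ if $e\in X(h)\setminus(X_1\cup X_2)$. The roots have excesses $|X_1|-q_1$ and $|X_2|-\nu$. All other nodes have excess $0$. Properties 2 and 3 now follow from (\ref{eq:count}), and the imbalance is preserved.

\smallskip
\noindent{\em The spread.} A constant staircase contributes nothing to the spread. Any other staircase contributes at most the number of its higher entries. So the leaves contribute $O(|X(h)|)$ in total. Any other non-root node that is not mixed contributes at most $j_u$, for a total of $O(|X(h)|\log m)$.

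It remains to consider the roots and the mixed nodes. In $\TT_i$ there are $O(\log m)$ of them, each of degree $O(q_i)$. In $\TT_1$ they therefore contribute $O(q^-(h)\log m)$. In $\TT_2$ they contribute $O(\nu\log m)$, as the following three cases show.
\begin{itemize}
\item If $\nu=q_2$, use the bound just given.
\item If $\nu=0$, then $p^2$ is constant and the contribution is zero.
\item If $0<\nu<q_2$, then $p$ takes two values on the dummy edges, so it is constant on the real edges. No node is mixed, and $\rho_2$ has exactly $\nu$ higher entries.
\end{itemize}
By (\ref{eq:count}), $\nu\le|X(h)|+|\ex_h|$. Summing over all hospitals and residents gives $D(t')=O((L+|X|+k)\log m)$. This is $O((\mu+k)\log m)$ by (\ref{eq:X}) and $L\le2\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Compute $\mu$ by Theorem~\ref{thm:flow} and put $T=\lceil\mu^{1/3}\rceil$. By Section~\ref{sec:comb}, $\Gamma(G)$ has a balanced state, so $\Gamma'$ has one by Lemma~\ref{lem:simulate}. Apply Lemma~\ref{lem:estimate} to $\Gamma'$, obtaining numbers $c'_u$. For a hospital $h$, let $c_h$ be the minimum of $c'$ over its roots. For a resident $r$, let $c_r$ be the maximum of $c'$ over its roots.

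Let $t$ be any state of $\Gamma(G)$, and let $t'$ be given by Lemma~\ref{lem:simulate}, with levels $\lambda'$ and excesses $\ex'$. Each root $\rho$ of a hospital $h$ has $c'_\rho\ge c_h$. By Observation~\ref{obs:share} and part 2 of Lemma~\ref{lem:estimate}, each leaf $w$ of $h$ has $c'_w\le c_h+O(\log m)$. The three properties in Lemma~\ref{lem:simulate} therefore give
\[\ex_h(\lambda_h-c_h)\le\sum_{u\text{ a node of }h}\ex'_u(\lambda'_u-c'_u)+O(|\ex_h|\log m).\]
The same inequality holds for residents, by reflection. Add these inequalities and apply part 1 of Lemma~\ref{lem:estimate} to $t'$. Rounding $c$ to an integer vector changes the left side by at most $k$. After this rounding, there is an absolute constant $C$ such that every state of $\Gamma(G)$ satisfies
\[\sum_{v\in V}\ex_v(\lambda_v-c_v)\le C\Bigl(\frac\mu T+k\Bigr)\log m.\]

Apply Lemma~\ref{lem:window} with this $c$ and $W=T+\lceil C\log m\rceil$. For the resulting state the left side equals $Wk$. Hence
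\[k\le\frac{C\mu\log m}{T^2}=O(\mu^{1/3}\log m).\]
Its levels have size $O(m\log m)$, so Lemma~\ref{lem:augment} balances it in $O(m\mu^{1/3}\log^2m)$ time. Each of the three stages takes at most $m^{1+o(1)}\mu^{1/3}$ time, and Lemma~\ref{lem:popular} completes the proof.
\end{proof}

\section{Popular matching amongst maximum cardinality feasible matchings}\label{sec:max}
We reduce both problems of Theorem~\ref{thm:max} to Theorem~\ref{thm:main} by tightening the quotas. Describing the admissible matchings by complementary slackness is also the approach of~\cite{CKTY}.

A {\em restriction} of $G$ is a family of matchings defined by forcing some edges, forbidding some edges, and imposing a lower and an upper bound on each $|N(v)|$. The feasible matchings form a restriction, and so does the intersection of two restrictions.

\begin{lemma}\label{lem:restrict}
Given a non-empty restriction $\mathcal F$, a maximum cardinality matching that is popular amongst $\mathcal F$ can be computed within either time bound of Theorem~\ref{thm:max}.
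\end{lemma}
\begin{proof}
Delete the forced and forbidden edges. Subtract the number of forced edges at each vertex from its two bounds, replacing a negative lower bound by zero. The feasible matchings of the new instance are the members of $\mathcal F$ with the forced edges removed. Votes and differences in size depend only on the symmetric difference of two matchings, so they are unchanged. The new instance has no matching larger than $\mu$, and hence its lower quotas add up to at most $2\mu$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $0\le q(r)\le q^+(r)$ be an integer for each $r\in\RR$. The matchings $N$ that maximise $g(N)=\sum_r\min\{q(r),|N(r)|\}$ form a restriction. It can be computed combinatorially in $O(m\sqrt\mu)$ time, and also in $m^{1+o(1)}$ time. The same holds with $\RR$ and $\HH$ exchanged.
\end{lemma}
\begin{proof}
Consider the network with an arc of capacity $q(r)$ from a source to each $r$, an arc of capacity $1$ from $r$ to $h$ for each $(r,h)\in E$, and an arc of capacity $q^+(h)$ from each $h$ to a sink. The maximum of $g$ is the maximum flow value. Let $\RR_0\cup\HH_0$ be the vertices on the source side of a minimum cut, and let $E_1$ be the set of edges between $\RR_0$ and $\HH\setminus\HH_0$. Every matching $N$ satisfies
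\[g(N)\le\sum_{r\notin\RR_0}q(r)+\sum_{r\in\RR_0}|N(r)|\le\sum_{r\notin\RR_0}q(r)+|E_1|+\sum_{h\in\HH_0}q^+(h),\]
and the last expression is the capacity of the cut. So $N$ is a maximiser exactly when both inequalities are tight, that is, when:
\begin{itemize}
\item $|N(r)|\ge q(r)$ for $r\notin\RR_0$, and $|N(r)|\le q(r)$ for $r\in\RR_0$;
\item $|N(h)|=q^+(h)$ for $h\in\HH_0$;
\item $N$ contains $E_1$ and has no edge between $\RR\setminus\RR_0$ and $\HH_0$.
\end{itemize}
These conditions define a restriction.

The cut can be found by Theorem~\ref{thm:flow}, or by blocking flows with the analysis of~\cite{HK73}. Each phase takes $O(m)$ time. After $j$ phases, every augmenting path uses $\Omega(j)$ of the at most $\mu$ edges that carry flow. The remaining flow decomposes into paths that share none of these edges, so its value is $O(\mu/j)$. Hence $O(\sqrt\mu)$ phases suffice.
\end{proof}

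\begin{proof}[Proof of Theorem~\ref{thm:max}]
For part 1, Lemma~\ref{lem:cut} with $q=q^+$ describes the maximum matchings as a restriction. Augmenting a feasible matching along an augmenting path lowers no degree, so some maximum matching is feasible. The maximum cardinality feasible matchings are therefore the intersection of this restriction with the feasible matchings. Apply Lemma~\ref{lem:restrict}.

For part 2, we use the fact that every critical matching minimises both the total deficiency of the residents and the total deficiency of the hospitals~\cite[Section~1]{NNRS}. So the critical matchings are exactly the matchings that minimise both. By Lemma~\ref{lem:cut} with $q=q^-$, applied once to each side, they form the intersection of two restrictions. Apply Lemma~\ref{lem:restrict}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKPS} D.~Adil, R.~Kyng, R.~Peng, and S.~Sachdeva. Iterative refinement for $\ell_p$-norm regression. In {\em SODA}, 2019.
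\bibitem{ACD} D.~Auger, P.~Coucheney, and L.~Duhaz\'e. Polynomial time algorithm for ARRIVAL on tree-like multigraphs. arXiv:2204.13151.
\bibitem{BCKLPPSS} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, and A.~Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. In {\em FOCS}, 2023. arXiv:2309.16629.
\bibitem{BK19} F.~Brandl and T.~Kavitha. Two problems in max-size popular matchings. {\em Algorithmica}, 81:2738--2764, 2019.
\bibitem{CKLPPS} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. In {\em FOCS}, 2022.
\bibitem{CKTY} G.~Cs\'aji, T.~Kir\'aly, K.~Takazawa, and Y.~Yokoi. Popular maximum-utility matchings with matroid constraints. arXiv:2407.09798.
\bibitem{FL13} T.~Friedrich and L.~Levine. Fast simulation of large-scale growth models. {\em Random Structures \& Algorithms}, 42, 2013.
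\bibitem{GT89} H.~N. Gabow and R.~E. Tarjan. Faster scaling algorithms for network problems. {\em SIAM J. Comput.}, 18, 1989.
\bibitem{GS62} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. {\em Amer. Math. Monthly}, 69:9--15, 1962.
\bibitem{G75} P.~G\"ardenfors. Match making: assignments based on bilateral preferences. {\em Behavioral Science}, 20, 1975.
\bibitem{Gus87} D.~Gusfield. Three fast algorithms for four problems in stable marriage. {\em SIAM J. Comput.}, 16, 1987.
\bibitem{HLMPPW} A.~E. Holroyd, L.~Levine, K.~M\'esz\'aros, Y.~Peres, J.~Propp, and D.~B. Wilson. Chip-firing and rotor-routing on directed graphs. In {\em In and Out of Equilibrium 2}, Birkh\"auser, 2008.
\bibitem{HK73} J.~E. Hopcroft and R.~M. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. {\em SIAM J. Comput.}, 2, 1973.
\bibitem{IL86} R.~W. Irving and P.~Leather. The complexity of counting stable marriages. {\em SIAM J. Comput.}, 15, 1986.
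\bibitem{Kav14} T.~Kavitha. A size-popularity tradeoff in the stable marriage problem. {\em SIAM J. Comput.}, 43, 2014.
\bibitem{Kav20} T.~Kavitha. Maximum matchings and popularity. arXiv:2011.03434.
\bibitem{Kav21} T.~Kavitha. Matchings, critical nodes, and popular solutions. In {\em FSTTCS}, 2021.
\bibitem{Kir11} Z.~Kir\'aly. Better and simpler approximation algorithms for the stable marriage problem. {\em Algorithmica}, 60, 2011.
\bibitem{LM79} P.-L. Lions and B.~Mercier. Splitting algorithms for the sum of two nonlinear operators. {\em SIAM J. Numer. Anal.}, 16, 1979.
\bibitem{Mad13} A.~Madry. Navigating central path with electrical flows: from flows to matchings, and back. In {\em FOCS}, 2013.
\bibitem{NN17} M.~Nasre and P.~Nimbhorkar. Popular matchings with lower quotas. In {\em FSTTCS}, 2017. arXiv:1704.07546.
\bibitem{NNRS} M.~Nasre, P.~Nimbhorkar, K.~Ranjan, and A.~Sarkar. Popular critical matchings in the many-to-many setting. arXiv:2206.12394.
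\bibitem{NR16} M.~Nasre and A.~Rawat. Popularity in the generalized hospital residents setting. arXiv:1609.07650.
\bibitem{Nem04} A.~Nemirovski. Prox-method with rate of convergence $O(1/t)$ for variational inequalities with Lipschitz continuous monotone operators and smooth convex-concave saddle point problems. {\em SIAM J. Optim.}, 15:229--251, 2004.
\bibitem{TS98} C.-P. Teo and J.~Sethuraman. The geometry of fractional stable matchings and its applications. {\em Math. Oper. Res.}, 23, 1998.
\end{thebibliography}
\end{document}
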